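\documentclass[12pt]{amsart}

\usepackage{hyperref}
\usepackage{mathrsfs, amssymb}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\mumu}{{\boldsymbol{\mu}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Spec}{\operatorname{Spec}}

\def\le{\leqslant}
\def\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Sylow subgroups and the holomorphic Euler characteristic}
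\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite group acts faithfully on a smooth projective variety of dimension $n+2$ with holomorphic Euler characteristic~$1$, provided that each of its Sylow subgroups does so in dimension~$n$. It follows that $n$-dimensional varieties with holomorphic Euler characteristic~$1$ satisfy a uniform Jordan bound if and only if $n\le 2$. We also show that the congruences which a faithful action of a finite group imposes on Chern numbers are exactly those imposed by its Sylow subgroups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety over $\CC$, and put $\chi(X)=\chi(X,\OO_X)$. A class of varieties is called \emph{uniformly Jordan} if there is a constant $J$ such that every finite group acting faithfully on one of these varieties has a normal abelian subgroup of index at most~$J$. J.-P.~Serre proved that rational surfaces form such a class \cite[Theorem~5.3]{Serre}. In higher dimensions one has the following.

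\begin{theorem}[{\cite{PS}, \cite{Birkar}}]\label{theorem:RC}
For every $n$, rationally connected varieties of dimension $n$ are uniformly Jordan.
\end{theorem}

In particular, only finitely many non-abelian simple groups act on rationally connected varieties of a given dimension. For threefolds there are seven of them, see~\cite{Prokhorov}.

Theorem~\ref{theorem:RC} was obtained from the Minimal Model Program and the boundedness of Fano varieties. It was later discovered that for $p$-groups one can go a long way using a single property of a rationally connected variety~$X$, namely the equality $\chi(X)=1$.

\begin{theorem}[{\cite{Haution}, see also \cite{Xu}}]\label{theorem:Haution}
Let $G$ be a $p$-group acting faithfully on a smooth projective variety $X$ of dimension $n$. Suppose that $p>n+1$ and that $\chi(X)$ is coprime to $p$. Then $G$ has a fixed point on $X$. In particular, $G$ is an abelian group of rank at most~$n$.
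\end{theorem}

\begin{theorem}[{\cite{KZ}}]\label{theorem:KZ}
Suppose that the group $\mumu_p^r$ acts faithfully on a smooth projective variety $X$ of dimension $n$ with $\chi(X)\neq 0$. Then
\[
r\le \frac{pn}{p-1}+v_p\big(\chi(X)\big),
\]
where $v_p$ is the $p$-adic valuation.
\end{theorem}

For further results on $p$-groups and Chern numbers we refer to~\cite{Haution-2026}. There is also a topological counterpart: the diffeomorphism group of a compact connected manifold with non-zero Euler characteristic is Jordan~\cite{Mundet}. These results raise the following question.

\begin{question}\label{question:main}
Are smooth projective varieties $X$ of dimension $n$ with $\chi(X)=1$ uniformly Jordan? What does the equality $\chi(X)=1$ say about a finite group acting on $X$, apart from restrictions on its Sylow subgroups?
\end{question}

We have not seen Question~\ref{question:main} stated in print. Our main result answers it: if one is willing to raise the dimension by two, then there are no other restrictions at all.

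\begin{theorem}\label{theorem:main}
Let $G$ be a finite group, and let $n\ge 1$. Suppose that for every prime $p$ a Sylow $p$-subgroup of $G$ acts faithfully on a smooth projective variety of dimension $n$ whose holomorphic Euler characteristic is coprime to~$p$. Then $G$ acts faithfully on a smooth projective variety $X$ of dimension $n+2$ with $\chi(X)=1$. The variety $X$ can be chosen of general type, and for $n\ge 2$ one can also achieve $H^1(X,\OO_X)=0$.
\end{theorem}

In dimension two the situation is different.

\begin{proposition}\label{proposition:surfaces}
Smooth projective surfaces $S$ with $\chi(S)=1$ are uniformly Jordan.
\end{proposition}

Together these two facts settle the first part of Question~\ref{question:main} in every dimension.

\begin{corollary}\label{corollary:Jordan}
Smooth projective varieties $X$ of dimension $n$ with $\chi(X)=1$ are uniformly Jordan if and only if $n\le 2$. For every $n\ge 3$ and every prime $p\ge 5$, the simple group $\PSL_2(\FF_p)$ acts faithfully on such a variety.
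\end{corollary}

Denote by $\delta(G)$ the least $n\ge 1$ such that $G$ acts faithfully on a smooth projective variety $X$ of dimension $n$ with $\chi(X)=1$.

\begin{corollary}\label{corollary:delta}
For every finite group $G$ with Sylow subgroups $G_p$ one has
\[
\max_p\delta(G_p)\le\delta(G)\le\max_p\delta(G_p)+2.
\]
The upper bound is attained for infinitely many simple groups.
\end{corollary}

For example, this determines $\delta$ for symmetric groups up to an error of two. Actions of these groups on Fano varieties are studied in~\cite{EJM}.

\begin{corollary}\label{corollary:symmetric}
For every $n\ge 1$ one has $\delta(\Sy_{4n+1})\le n+2$ and $\delta(\Sy_{4n+2})\ge n+1$.
\end{corollary}

The first step towards Theorem~\ref{theorem:main} is a statement about congruences, in which no dimension is lost. Assign to a smooth projective variety of dimension $n$ the vector of its Chern numbers. Let $\Lambda_n(G)$ be the group generated by the vectors of all irreducible varieties that admit a faithful action of $G$. Let $d_n(G)$ be the greatest common divisor of their holomorphic Euler characteristics.

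\begin{theorem}\label{theorem:Chern}
For every finite group $G$ and every $n\ge 1$ one has
\[
\Lambda_n(G)=\bigcap_p\Lambda_n(G_p),\qquad d_n(G)=\prod_p d_n(G_p).
\]
Moreover, $d_n(G)$ divides $|G|$.
\end{theorem}

For $n=1$ this goes back to R.~Kulkarni \cite{Kulkarni}, who described all sufficiently large genera of curves with a faithful action of $G$ by a congruence whose modulus is determined by the Sylow subgroups. Note that Sylow subgroups do not control every property of an action: they fail to detect versality, see~\cite{Scavia}.

The second step turns a congruence into an equality. For this we use a modification of the example of L.~Ein and R.~Lazarsfeld of a threefold of general type with vanishing holomorphic Euler characteristic, see \cite{EL} and~\cite{CDJ}.

The varieties that we construct carry many holomorphic forms, whose contributions to $\chi$ cancel. Thus they do not answer the following harder question, which we leave open.

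\begin{question}\label{question:acyclic}
Are smooth projective varieties $X$ of dimension $n$ with $H^i(X,\OO_X)=0$ for all $i>0$ uniformly Jordan?
\end{question}

\smallskip
The paper is organized as follows. In~\S\ref{section:examples} we list the actions needed for the applications. In~\S\ref{section:ci} we show that an action on a disconnected variety can be replaced by an action on a connected one, with the same Chern numbers modulo any given integer. In~\S\ref{section:Chern} we deduce Theorem~\ref{theorem:Chern}. In~\S\ref{section:covers} we carry out the cancellation by means of double covers. In~\S\ref{section:surfaces} we prove Proposition~\ref{proposition:surfaces}. In~\S\ref{section:proof} we prove Theorem~\ref{theorem:main} and its corollaries.

Everything is defined over $\CC$. The letter $G$ stands for a finite group, $G_p$ for its Sylow $p$-subgroup, and $\mumu_m$ for the cyclic group of order $m$. A \emph{$G$-variety} is an irreducible smooth projective variety with a faithful action of $G$. A \emph{generically free $G$-scheme} of dimension $n$ is a non-empty finite disjoint union of smooth projective varieties of dimension $n$, with an action of $G$ that is free on a dense open subset. Every $G$-variety is a generically free $G$-scheme. We use the existence of equivariant resolutions of singularities that are isomorphisms over the smooth locus, see~\cite[Chapter~3]{Kollar}.

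\section{Examples}
\label{section:examples}

In this section we describe some actions on varieties with holomorphic Euler characteristic $1$, and a way to induce actions from subgroups.

\begin{example}\label{example:P1}
Cyclic groups, dihedral groups (including $\mumu_2^2$) and the group $\Sy_4$ act faithfully on $\PP^1$.
\end{example}

\begin{example}\label{example:products}
Let $Y$ be a $G$-variety of positive dimension with $\chi(Y)=1$. Then the wreath product $G\wr\Sy_a$ acts faithfully on $Y^a$, and $\chi(Y^a)=1$. Multiplying $Y$ by a projective space with the trivial action, one obtains $G$-varieties with $\chi=1$ in every dimension greater than $\dim Y$.
\end{example}

\begin{example}\label{example:Fermat}
Let $F_p\subset\PP^p$ be the Fermat hypersurface of degree $p$. It has dimension $p-1$, and $\chi(F_p)=1$. Multiplication of the first $p$ coordinates by $p$-th roots of unity, together with their cyclic permutation, gives a faithful action of $\mumu_p\wr\mumu_p$ on $F_p$.

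Write $n=a(p-1)+b$ with $0\le b\le p-2$. Then $F_p^a\times(\PP^1)^b$ is a variety of dimension $n$ with $\chi=1$ and with a faithful action of $\mumu_p^r$, where
\[
r=ap+b=\left\lfloor\frac{pn}{p-1}\right\rfloor.
\]
\end{example}

\begin{example}\label{example:induced}
Let $H\subset G$ be a subgroup, and let $Y$ be an $H$-variety. Then $G\times_H Y$ is a generically free $G$-scheme. It consists of $[G:H]$ disjoint copies of $Y$.
\end{example}

\section{Complete intersections}
\label{section:ci}

In this section we replace a generically free $G$-scheme by a $G$-variety. We say that a line bundle on a $G$-variety $M$ \emph{descends} if it is the pull-back of a line bundle on $M/G$. Such a bundle has a natural $G$-linearization, and the pull-backs of sections from $M/G$ are $G$-invariant.

\begin{lemma}\label{lemma:ci}
Let $M$ be a $G$-variety of dimension $n+c$, where $n,c\ge 1$, and let $L$ be a line bundle on $M$ that descends. Suppose that the common zero scheme $Z$ of some $c$ sections of $L$ is smooth of pure dimension $n$. Then for every positive integer $m$ there is a $G$-invariant smooth complete intersection $X\subset M$ of $c$ ample divisors such that $X$ is a $G$-variety, and the Chern numbers of $X$ are congruent to those of $Z$ modulo~$m$.
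\end{lemma}
\begin{proof}
Let $A$ be the pull-back of an ample line bundle on $M/G$. For large $t$ the bundle $L\otimes A^t$ is the pull-back of a very ample line bundle under a finite morphism. Hence it is ample, and it is generated by its invariant sections. Let $X_t$ be the common zero scheme of $c$ general invariant sections. It is smooth of dimension $n$ by Bertini's theorem, and it is connected since $n\ge 1$. The locus of points of $M$ with non-trivial stabilizer has dimension less than $n+c$, so it meets $X_t$ in dimension less than $n$. Thus $X_t$ is a $G$-variety.

Put $\xi_t=c_1(L)+t\,c_1(A)$. The fundamental class of $X_t$ in $M$ is $\xi_t^c$, and the total Chern class of $X_t$ is the restriction of
\[
c(T_M)\cdot(1+\xi_t)^{-c}.
\]
Therefore, every Chern number of $X_t$ is a polynomial in $t$ with integer coefficients. The same formulas with $t=0$ hold for $Z$, because $Z$ is cut out transversally by $c$ sections of $L$. It remains to take a large $t$ divisible by~$m$.
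\end{proof}

The next result shows that Lemma~\ref{lemma:ci} can be applied to an arbitrary generically free $G$-scheme. The construction is an affine blow-up, of the kind used in N\'eron's smoothening process.

\begin{proposition}\label{proposition:embedding}
Let $Z$ be a generically free $G$-scheme of dimension $n$. Then for some $c\ge 1$ there exist a rational $G$-variety $M$ of dimension $n+c$, a line bundle $L$ on $M$ that descends, and $c$ invariant sections of $L$ whose common zero scheme is isomorphic to~$Z$.
\end{proposition}
\begin{proof}
Embed $Z$ equivariantly into a projective space $P$ with a linear action of $G$. We may assume that $\dim P=n+c$ with $c\ge 1$. Let $\pi\colon P\to Q=P/G$ be the quotient map, and let $\mathscr I\subset\OO_P$ be the ideal sheaf of $Z$.

The action of $G$ on $P$ is free at a general point of every component of $Z$. Hence $\pi$ is \'etale there, and $Q$ is smooth at the generic points of the reduced subscheme $\pi(Z)$. Choose an ample line bundle $A_Q$ on $Q$ such that the ideal sheaf of $\pi(Z)$ twisted by $A_Q$ is globally generated, and put $A=\pi^*A_Q$. Pulling back $c$ general sections of this twisted ideal sheaf, we obtain invariant sections $f_1,\ldots,f_c$ of $A$ that vanish on $Z$ and generate $\mathscr I$ at the generic points of $Z$. Let $\mathscr F\subset\mathscr I$ be the ideal sheaf generated by them.

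Let $\mathscr J$ be the annihilator of $\mathscr I/\mathscr F$. Its zero locus contains no component of $Z$. So for large $k_0$ there is a section $h_0$ of $\mathscr J\otimes A^{k_0}$ that does not vanish identically on any component of $Z$. Put
\[
h=\prod_{g\in G}g^*h_0,\qquad k=k_0|G|.
\]
Then $h$ is an invariant section of $A^k$ that does not vanish identically on any component of $Z$, and locally one has
\begin{equation}\label{eq:colon}
h\cdot\mathscr I\subset\mathscr F.
\end{equation}

Put $N=A^{1-k}$, and let $\mathbf P\to P$ be the bundle of lines in $\OO_P\oplus N^{\oplus c}$. It contains the total space $T$ of $N^{\oplus c}$ as an open subset. The composition
\[
\OO_{\mathbf P}(-1)\longrightarrow\OO\oplus N^{\oplus c}\longrightarrow N^{\oplus c}
\]
gives $c$ sections $s_1,\ldots,s_c$ of the line bundle $L=\OO_{\mathbf P}(1)\otimes N$. Their common zero scheme is the zero section of $T$. All these objects are obtained by base change from a similar bundle $\mathbf P_Q\to Q$. In particular, $G$ acts on $\mathbf P$, and the projection $\mathbf P\to\mathbf P_Q$ is $G$-invariant.

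Consider the invariant rational sections $u_i=f_i/h$ of $N$. Let $M_1\subset\mathbf P$ be the closure of the graph of $(u_1,\ldots,u_c)$. This is a $G$-invariant irreducible variety that maps birationally to $P$. Let $W$ be the common zero scheme of $s_1,\ldots,s_c$ on $M_1$. It lies in the zero section of $T$, so we may regard it as a closed subscheme of $P$. We claim that $W=Z$.

Indeed, let $\Spec R\subset P$ be an open subset on which $A$ is trivial. The part of $M_1\cap T$ lying over it is the spectrum of the domain
\[
R'=R[u_1,\ldots,u_c]\subset\CC(P),
\]
and $W$ is given there by the ideal $(u_1,\ldots,u_c)$. Let $x\in R$ be a function vanishing on $Z$. By~\eqref{eq:colon} we can write $hx=\sum a_if_i$ with $a_i\in R$. Thus $x=\sum a_iu_i$ in $R'$. This shows that $W$ is a closed subscheme of $Z$. On the other hand, where $h\neq 0$ the scheme $W$ is given by the equations $f_1=\ldots=f_c=0$. So $W$ contains a dense open subset of $Z$. Since $Z$ is reduced, we get $W=Z$.

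The local ring of $M_1$ at a closed point of $Z$ has dimension $n+c$. Its quotient by an ideal with $c$ generators is regular of dimension $n$, so the ring itself is regular. Thus $M_1$ is smooth along $Z$. Let $M\to M_1$ be an equivariant resolution that is an isomorphism over the smooth locus. Then $M$ is a rational $G$-variety, and the pull-backs of $s_1,\ldots,s_c$ cut out $Z$ on $M$. Finally, the morphism $M\to\mathbf P_Q$ factors through $M/G$, so the pull-back of $L$ to $M$ descends.
\end{proof}

\begin{corollary}\label{corollary:connected}
Let $Z$ be a generically free $G$-scheme of dimension $n\ge 1$, and let $m$ be a positive integer. Then there is a $G$-variety $X$ of dimension $n$ such that the Chern numbers of $X$ are congruent to those of $Z$ modulo $m$, and
\[
\chi(X)\equiv\chi(Z)\pmod m.
\]
If $n\ge 2$, one can also achieve $H^1(X,\OO_X)=0$.
\end{corollary}
\begin{proof}
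By the Hirzebruch--Riemann--Roch theorem there is a positive integer $\tau$, depending only on $n$, such that $\tau\chi$ is an integral linear combination of Chern numbers. Apply Proposition~\ref{proposition:embedding}, and then Lemma~\ref{lemma:ci} with $\tau m$ in place of $m$. The last assertion follows from the Lefschetz hyperplane theorem, because $M$ is rational.
\end{proof}

\section{Chern numbers}
\label{section:Chern}

In this section we prove Theorem~\ref{theorem:Chern} by a transfer argument.

\begin{lemma}\label{lemma:transfer}
Let $H\subset G$ be a subgroup. Then
\[
[G:H]\cdot\Lambda_n(H)\subset\Lambda_n(G)\subset\Lambda_n(H).
\]
In particular, $d_n(H)$ divides $d_n(G)$, and $d_n(G)$ divides $[G:H]\cdot d_n(H)$.
\end{lemma}
\begin{proof}
The second inclusion holds since every $G$-variety is an $H$-variety. To prove the first one, let $Y$ be an $H$-variety of dimension $n$, and let $y\in\ZZ^s$ be the vector of its Chern numbers, where $s$ is the number of partitions of $n$. Applying Corollary~\ref{corollary:connected} to the scheme from Example~\ref{example:induced}, we see that
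\[
[G:H]\cdot y\in\Lambda_n(G)+m\ZZ^s
\]
for every $m\ge 1$. Thus the image of $[G:H]\cdot y$ in the finitely generated abelian group $\ZZ^s/\Lambda_n(G)$ is divisible by every positive integer, and so it vanishes.

The last assertion follows because $\chi$ is a linear function of Chern numbers that maps $\Lambda_n(G)$ onto $d_n(G)\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Chern}]
By Lemma~\ref{lemma:transfer} the group $\Lambda_n(G)$ is contained in every $\Lambda_n(G_p)$. Conversely, if a vector $y$ lies in all the groups $\Lambda_n(G_p)$, then $[G:G_p]\cdot y\in\Lambda_n(G)$ for every $p$. These indices have no common prime divisor, so that $y\in\Lambda_n(G)$.

For the trivial group one has $d_n=1$, since $\chi(\PP^n)=1$. Hence $d_n(G)$ divides $|G|$ by Lemma~\ref{lemma:transfer}. In particular, $d_n(G_p)$ is a power of $p$. Applying Lemma~\ref{lemma:transfer} to $G_p\subset G$, we see that this power is the $p$-part of~$d_n(G)$.
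\end{proof}

\begin{corollary}\label{corollary:elementary}
Suppose that $G_p\cong\mumu_p^{r_p}$ for every prime $p$. Then
\[
v_p\big(d_n(G)\big)=\max\left\{0,\ r_p-\left\lfloor\frac{pn}{p-1}\right\rfloor\right\}.
\]
\end{corollary}
\begin{proof}
By Theorem~\ref{theorem:Chern} we may assume that $G=G_p$. The lower bound is given by Theorem~\ref{theorem:KZ}. The upper bound follows from Example~\ref{example:Fermat} and Lemma~\ref{lemma:transfer}.
\end{proof}

\begin{corollary}\label{corollary:one-variety}
For every $n\ge 1$ there is a $G$-variety $Y$ of dimension $n$ such that $\chi(Y)\neq 0$ and
\[
\gcd\big(\chi(Y),|G|\big)=d_n(G).
\]
If $n\ge 2$, one can also achieve $H^1(Y,\OO_Y)=0$.
\end{corollary}
\begin{proof}
Write $d_n(G)=\sum a_i\chi(Y_i)$, where $Y_i$ are $G$-varieties of dimension $n$ and $a_i$ are integers. Choose positive integers $b_i\equiv a_i\pmod{2|G|}$, and let $Z$ be the disjoint union in which every $Y_i$ is taken $b_i$ times. By Corollary~\ref{corollary:connected} there is a $G$-variety $Y$ with
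\[
\chi(Y)\equiv d_n(G)\pmod{2|G|},
\]
and with $H^1(Y,\OO_Y)=0$ if $n\ge 2$. Since $d_n(G)$ is a positive divisor of $|G|$, the variety $Y$ has the required properties.
\end{proof}

\section{Double covers}
\label{section:covers}

In this section we show how to cancel the holomorphic Euler characteristic of a $G$-variety against that of a double cover.

\begin{lemma}\label{lemma:double-cover}
Let $Y$ be a $G$-variety of dimension $n\ge 1$ with $\alpha=\chi(Y)\neq 0$. Then, after replacing $Y$ by an equivariant blow-up, there is a $G$-equivariant double cover $Y'\to Y$ with the following properties.
\begin{itemize}
\item[(i)] The variety $Y'$ is smooth and irreducible, its canonical class is ample, and the covering involution $\iota$ commutes with $G$.
\item[(ii)] The number $\beta=\chi(Y')-\chi(Y)$ satisfies
\[
\beta\equiv-|G|\pmod\alpha,\qquad |\beta|\ge 9|\alpha|.
\]
\end{itemize}
\end{lemma}
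\begin{proof}
Blow up an orbit of length $|G|$, and let $E$ be the exceptional divisor; if $n=1$, then $E$ is the orbit itself. This does not change the groups $H^i(Y,\OO_Y)$. The action of $G$ is free near $E$, so the bundle $\OO_Y(E)$ descends. Since $E$ consists of $|G|$ disjoint projective spaces, we have
\[
\chi\big(Y,\OO_Y(-E)\big)=\alpha-|G|.
\]

Let $A$ be the pull-back of an ample line bundle on $Y/G$, and put $L=\OO_Y(E)\otimes A^t$. For large $t$ the bundle $L^2$ is ample and is generated by its invariant sections. A general invariant section has a smooth non-empty zero divisor. It defines a smooth irreducible double cover $Y'$ inside the total space of $L$. The group $G$ acts on this total space, preserves $Y'$, and commutes with the multiplication by $-1$ in the fibers. The canonical bundle of $Y'$ is the pull-back of $\omega_Y\otimes L$, which is ample for large $t$. This gives assertion~(i).

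The direct image of $\OO_{Y'}$ is $\OO_Y\oplus L^{-1}$, so that $\beta=\chi(Y,L^{-1})$. This is an integer-valued polynomial of degree $n$ in $t$, with value $\alpha-|G|$ at $t=0$. Thus assertion~(ii) holds for every large $t$ divisible by $n!\,\alpha$.
\end{proof}

Let $V=\{1,\sigma_1,\sigma_2,\sigma_3\}\cong\mumu_2^2$, and let $\psi_i$ be the non-trivial character of $V$ that is trivial on $\sigma_i$. If $V$ acts on a smooth projective variety $U$, we write
\[
\chi_V(U)=\sum_j(-1)^j\big[H^j(U,\OO_U)\big]
\]
for the corresponding virtual character.

\begin{lemma}\label{lemma:curve}
Let $g\ge 8$ and $w$ be integers with $|w|\le g/4$. Then there is a smooth irreducible projective curve $B$ of genus at least $2$ with a faithful action of $V$ such that
\[
\chi_V(B)=1-g_1\psi_1-g_2\psi_2-g_3\psi_3,\qquad g_1=g,\qquad 2g_3-g_2=w.
\]
\end{lemma}
\begin{proof}
Put $g_1=g$, $g_3=\lfloor g/2\rfloor$ and $g_2=2g_3-w$. For $\{i,j,k\}=\{1,2,3\}$ put $n_i=g_j+g_k-g_i+1$. Then
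\begin{align*}
n_1&=3g_3-w-g+1\ge\frac g4-\frac12>0,\\
n_2&=g-g_3+w+1>0,\\
n_3&=g+g_3-w+1>0.
\end{align*}
Choose polynomials $a_1,a_2,a_3\in\CC[x]$ of degrees $n_1,n_2,n_3$ whose product has no multiple roots. Let $B$ be the curve with function field
\[
\CC(x)\big(\sqrt{a_2a_3},\sqrt{a_1a_3}\big).
\]
It is a Galois cover of $\PP^1$ with group $V$. Number the elements of $V$ so that $\sigma_i$ fixes $\sqrt{a_ja_k}$. Since $n_j+n_k=2g_i+2$, the curve $B/\sigma_i$ has genus $g_i$. This gives the formula for $\chi_V(B)$. The genus of $B$ equals $g_1+g_2+g_3\ge 8$.
\end{proof}

\begin{proposition}\label{proposition:cancellation}
Let $Y$ be a $G$-variety of dimension $n\ge 1$ with $\chi(Y)\neq 0$. Then there is a $G$-variety $X$ of general type of dimension $n+2$ such that
\[
\chi(X)=\gcd\big(\chi(Y),|G|\big),\qquad H^1(X,\OO_X)\cong H^1(Y,\OO_Y).
\]
\end{proposition}
\begin{proof}
Let $Y'\to Y$, $\iota$, $\alpha$ and $\beta$ be as in Lemma~\ref{lemma:double-cover}, and put $d=\gcd(\alpha,|G|)$. Then $\gcd(\alpha,\beta)=d$.

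We first find integers $g\ge 8$ and $w$ such that
\begin{equation}\label{eq:Bezout}
(2g+1)\alpha+w\beta=d,\qquad |w|\le\frac g4.
\end{equation}
The congruence $r\cdot(\alpha/d)\equiv 1\pmod{\beta/d}$ has arbitrarily large odd solutions $r$. Indeed, if $\beta/d$ is even, then every solution is odd; otherwise the solutions alternate in parity. Take a solution $r=2g+1$ with $g\ge 8$, and put $w=(d-r\alpha)/\beta$. Since $d\le|\alpha|$ and $|\beta|\ge 9|\alpha|$, we get
\[
|w|\le\frac{r+1}{9}=\frac{2g+2}{9}\le\frac g4.
\]

Let $B$ be the curve provided by Lemma~\ref{lemma:curve} for these $g$ and $w$. Let $C$ be a curve of genus $2$ with hyperelliptic involution $\tau$. Define an action of $V$ on $U=Y'\times B\times C$ by
\[
\sigma_1\mapsto(\iota,\sigma_1,\mathrm{id}),\qquad
\sigma_2\mapsto(\mathrm{id},\sigma_2,\tau),\qquad
\sigma_3\mapsto(\iota,\sigma_3,\tau).
\]
Let $G$ act on $U$ through the first factor. The two actions commute, so $G$ acts on $U/V$. The latter action is faithful, because $U/V$ maps equivariantly onto $Y$. Let $X$ be an equivariant resolution of~$U/V$.

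Quotient singularities are rational, so that
\[
H^j(X,\OO_X)\cong H^j(U,\OO_U)^V
\]
for all $j$. For $j=1$ this gives $H^1(X,\OO_X)\cong H^1(Y,\OO_Y)$, since both $B/V$ and $C/\tau$ are rational. Furthermore, $\chi(X)$ is the multiplicity of the trivial character in
\[
\chi_V(U)=(\alpha+\beta\psi_2)\,(1-g_1\psi_1-g_2\psi_2-g_3\psi_3)\,(1-2\psi_1).
\]
The product of the last two factors equals
\[
(2g_1+1)-(g_1+2)\psi_1+(2g_3-g_2)\psi_2+(2g_2-g_3)\psi_3.
\]
Hence $\chi(X)=(2g+1)\alpha+w\beta$, which is $d$ by~\eqref{eq:Bezout}.

It remains to check that $X$ is of general type. Every non-trivial element of $V$ is an involution that acts non-trivially on at least two factors of $U$. So at each of its fixed points it has the eigenvalue $-1$ with multiplicity at least $2$. Therefore, the map $U\to U/V$ is \'etale in codimension one, and $U/V$ has canonical singularities by the Reid--Tai criterion, see~\cite{Reid}. The canonical class of $U$ is ample, hence so is that of $U/V$, and the assertion follows.
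\end{proof}

\section{Surfaces}
\label{section:surfaces}

In this section we prove Proposition~\ref{proposition:surfaces}. The standard facts about surfaces used below can be found in~\cite{BHPV}.

\begin{lemma}\label{lemma:elliptic}
Let $S$ be a minimal surface of Kodaira dimension $1$ with $\chi(S)=1$, and let $G$ act on $S$. Then $G$ has an orbit of length at most~$12$.
\end{lemma}
\begin{proof}
The pluricanonical map of $S$ is a $G$-equivariant relatively minimal elliptic fibration. Since $K_S^2=0$, the Noether formula shows that the topological Euler characteristic $e(S)$ equals $12$. It is the sum of the numbers $e(F)$ over all fibers $F$. By Kodaira's classification, either the reduced curve $F_{\mathrm{red}}$ is smooth and $e(F)=0$, or the number of singular points of $F_{\mathrm{red}}$ lies between $1$ and $e(F)$. Thus the singular points of the reduced fibers form a non-empty $G$-invariant set of at most $12$ points.
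\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:surfaces}]
Let $G$ act faithfully on a smooth projective surface $S$ with $\chi(S)=1$. It is enough to find an abelian subgroup of bounded index in $G$, since the intersection of its conjugates is then a normal abelian subgroup of bounded index.

If $S$ is rational, we apply \cite[Theorem~5.3]{Serre}. An irrational ruled surface has $\chi\le 0$. So we may assume that the Kodaira dimension of $S$ is non-negative. Then $G$ acts on the minimal model of $S$, and we may assume that $S$ is minimal.

If $S$ has Kodaira dimension $0$, then it is an Enriques surface. An extension of $G$ by $\mumu_2$ acts faithfully on its $K3$ cover, and hence on the second integral cohomology group of this cover. Thus the extension is a finite subgroup of $\GL_{22}(\ZZ)$, and its order is bounded by Minkowski's theorem.

If $S$ has Kodaira dimension $1$, then by Lemma~\ref{lemma:elliptic} a subgroup of index at most $12$ in $G$ has a fixed point. This subgroup acts faithfully on the tangent plane at the fixed point, so that Jordan's theorem for $\GL_2(\CC)$ applies.

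Finally, if $S$ is of general type, then $K_S^2\le 9\chi(S)=9$ by the Bogomolov--Miyaoka--Yau inequality. In this case $|G|\le 42^2K_S^2$ by~\cite{Xiao}.
\end{proof}

\section{Proofs of the main results}
\label{section:proof}

In this section we put the previous results together. The following statement contains Theorem~\ref{theorem:main} as a special case.

\begin{theorem}\label{theorem:general}
For every finite group $G$ and every $n\ge 1$ there is a $G$-variety $X$ of general type of dimension $n+2$ with
\[
\chi(X)=\prod_p d_n(G_p).
\]
If $n\ge 2$, one can also achieve $H^1(X,\OO_X)=0$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{proposition:cancellation} to the variety from Corollary~\ref{corollary:one-variety}. This gives a $G$-variety $X$ with $\chi(X)=d_n(G)$. It remains to use Theorem~\ref{theorem:Chern}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The number $d_n(G_p)$ is a power of $p$ by Theorem~\ref{theorem:Chern}, and it is coprime to $p$ by assumption. Thus $d_n(G_p)=1$ for every $p$, and Theorem~\ref{theorem:general} applies.
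\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:Jordan}]
The only curve with $\chi=1$ is $\PP^1$, so the case $n=1$ follows from the classification of finite subgroups of $\PGL_2(\CC)$. The case $n=2$ is Proposition~\ref{proposition:surfaces}.

Let $n\ge 3$, and let $p\ge 5$ be a prime. Every Sylow subgroup of $\PSL_2(\FF_p)$ is cyclic or dihedral. By Example~\ref{example:P1} it acts faithfully on $\PP^1\times\PP^{n-3}$. By Theorem~\ref{theorem:main} the group $\PSL_2(\FF_p)$ acts faithfully on a variety of dimension $n$ with $\chi=1$. These groups are simple, non-abelian and of unbounded order, so there is no uniform Jordan bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:delta}]
The lower bound is clear. The upper bound follows from Theorem~\ref{theorem:main} and Example~\ref{example:products}. If $G=\PSL_2(\FF_p)$ with $p$ large, then $\delta=1$ for every Sylow subgroup of $G$, while $\delta(G)=3$ by Corollary~\ref{corollary:Jordan}.
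\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:symmetric}]
The group $\Sy_{4n+2}$ contains $\mumu_2^{2n+1}$. So $\delta(\Sy_{4n+2})\ge n+1$ by Theorem~\ref{theorem:KZ}.

Put $k=4n+1$. By Corollary~\ref{corollary:delta} it is enough to show that $\delta\le n$ for every Sylow subgroup of $\Sy_k$. We use the examples of~\S\ref{section:examples}.

A Sylow $2$-subgroup is contained in $\Sy_4\wr\Sy_n$, which acts faithfully on $(\PP^1)^n$.

Write $k=9a+r$ with $0\le r\le 8$, and put $b=\lfloor r/3\rfloor$. A Sylow $3$-subgroup is contained in
\[
\big((\mumu_3\wr\mumu_3)\wr\Sy_a\big)\times\mumu_3^b,
\]
which acts faithfully on $F_3^a\times(\PP^1)^b$. The dimension $2a+b$ of this variety is at most $n$, because
\[
4(2a+b)\le 8a+r+2\le k+2=4n+3.
\]

Finally, for $p\ge 5$ a Sylow $p$-subgroup is contained in $\mumu_p\wr\Sy_s$, where $s=\lfloor k/p\rfloor\le n$. This group acts faithfully on $(\PP^1)^s$.
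\end{proof}

\begin{remark}
K.~Loginov \cite{Loginov} asks whether the invariant factors $m_1\mid\ldots\mid m_s$ of an abelian group acting faithfully on a rationally connected variety $X$ always satisfy
\[
\sum_{i=1}^s\left(1-\frac1{m_i}\right)\le\dim X.
\]
For the groups $\mumu_p^r$ this is a consequence of the equality $\chi(X)=1$, see Theorem~\ref{theorem:KZ}. For general abelian groups it is not. Indeed, one has $d_{10}(\mumu_6^{15})=1$ by Corollary~\ref{corollary:elementary}. So $\mumu_6^{15}$ acts faithfully on a variety of dimension $12$ with $\chi=1$, while the sum above equals~$25/2$.
\end{remark}

\begin{remark}
In the notation of Proposition~\ref{proposition:cancellation}, the space $H^2(X,\OO_X)$ contains the $V$-invariant part of $H^1(B,\OO_B)\otimes H^1(C,\OO_C)$, which has dimension $2g$. This is why the construction gives no information about Question~\ref{question:acyclic}. On the other hand, Corollary~\ref{corollary:Jordan} shows that a positive answer to that question, or a new proof of Theorem~\ref{theorem:RC}, has to use more than the value of $\chi(X)$.
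\end{remark}

\end{document}
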